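\documentclass[a4paper,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title{A short proof of the uniform estimate for rough paths}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lyons and Xu showed that two $p$-rough paths whose first $\lfloor p\rfloor$ levels are close in a uniform sense are close at every level, with explicit and dimension free bounds. We give a short proof. Chen's identity is applied at one intermediate point, and the result is averaged over the position of that point. No partitions are needed, and Euler's beta integral replaces the neo-classical inequality.

Two constants differ from the printed statement. The logarithmic factor in the borderline case is false as printed, and we prove a corrected one. In the case with no loss of rate, our lower bound on the normalising constant $\beta$ is smaller than the one the original proof requires, but in general larger than the printed one. Under the printed bound we obtain that estimate up to a factor $14$.
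\end{abstract}

\section{Introduction}

\subsection{Motivation}

Consider two $p$-rough paths with a common control $\omega$. By the continuity theorem of Lyons \cite[Theorem 2.2.2]{L}, if their $k$-th levels differ by $O(\epsilon\,\omega^{k/p})$ for $k\le\lfloor p\rfloor$, then the same is true for every $k$. Some natural notions of closeness give less than this hypothesis. For instance, the increments of two paths at uniform distance $\epsilon$ differ by at most $2\epsilon$, with no power of $\omega$. A similar loss occurs for Gaussian rough paths \cite{RX}.

Lyons and Xu \cite{LX} therefore lowered the exponent $k/p$ to $(k-\delta)/p$, where $\delta\in[0,1]$. They found that the higher levels keep the rate $\epsilon$, lose a logarithm, or lose a power of $\epsilon$, depending on the size of $\delta$. Their proof builds dyadic partitions adapted to $\omega$, removes points from them, and controls the errors with the sharp neo-classical inequality of Hara and Hino \cite{HH}. The purpose of this note is to do without these tools.

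\medskip
\noindent\textit{Notation.} Let $p\ge1$, let $\{p\}$ be its fractional part, and write $z!=\Gamma(z+1)$ and $\ln^+z=\max(\ln z,0)$. We put
\[
m=\lfloor p\rfloor,\qquad \rho=\frac{1-\{p\}}{p},\qquad \alpha=\frac{\delta}{p},\qquad
P_k(h)=\frac{h^{k/p}}{\beta\,(k/p)!}.
\]
Thus $(m+1)/p=1+\rho$, $\ 0<\rho\le 1/p$ and $0\le\alpha\le 1/p$.

\subsection{Main results}

The idea is the following. Cut an interval into two pieces that carry the fractions $x$ and $1-x$ of its control. At level $n$, Chen's identity produces $n-1$ cross terms, weighted by
\[
\frac{(a+b)!}{a!\,b!}\,x^a(1-x)^b,\qquad a=\frac kp,\quad b=\frac{n-k}p.
\]
Bounding the sum of these weights for a given $x$ is the task of the neo-classical inequality. But $x$ is at our disposal, so we may integrate over it, and each weight has integral exactly $1/(1+n/p)$. At level $m+1$ the same averaging gives a first order differential inequality, from which the logarithm and the loss of power can be read off.

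\begin{thm}\label{main}
Let $X,Y$ be $p$-rough paths, let $\omega$ be a control, and let $\beta,\epsilon>0$ and $\delta\in[0,1]$. Write $h=\omega(s,t)$. Suppose that for $k=1,\dots,m$ and all $s<t$,
\begin{equation}\label{hyp}
\|X^k_{s,t}\|,\ \|Y^k_{s,t}\|\le P_k(h),\qquad
\|X^k_{s,t}-Y^k_{s,t}\|\le\epsilon\,\frac{h^{(k-\delta)/p}}{\beta\,(k/p)!}.
\end{equation}
Then the following hold for every $k\ge m+1$ and all $s<t$ with $h>0$.
\begin{enumerate}
\item If $\delta<1-\{p\}$ and $\displaystyle\beta\ge\frac{2^{1+\alpha}(1+\alpha)\,m}{\rho-\alpha}$, then
\begin{equation}\label{one}
\|X^k_{s,t}-Y^k_{s,t}\|\le\epsilon\,h^{-\alpha}P_k(h).
\end{equation}
\item If $\delta=1-\{p\}$ and $\displaystyle\beta>\frac{4p\cdot2^{\rho}}{1-2^{-\rho}}$, then
\begin{equation}\label{two}
\|X^k_{s,t}-Y^k_{s,t}\|<\epsilon\Big(1+\ln^+\frac{h^\rho}{\epsilon}\Big)h^{-\rho}P_k(h).
\end{equation}
\item If $\delta>1-\{p\}$ and $\displaystyle\beta>2p\Big[\frac{2^{2+\alpha}}{1-2^{-(\alpha-\rho)}}+\frac1{1-2^{-\rho}}\Big]$, then
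\begin{equation}\label{three}
\|X^k_{s,t}-Y^k_{s,t}\|<\epsilon^{\rho/\alpha}\,h^{-\rho}P_k(h).
\end{equation}
\end{enumerate}
\end{thm}

This is Theorem 1.1 of \cite{LX}, without the restrictions $p>1$ and $\epsilon<1$. Part 3, the hypothesis of part 2 and the conclusion of part 1 are exactly as stated there. The next two remarks describe the differences; they refer to the arXiv text of \cite{LX}.

\begin{remark}\label{remlog}
In part 2, the factor printed in \cite{LX} is $1+\rho^{-1}+\log_2(\omega(0,1)/\epsilon^{\rho})$. With this factor the statement is false (Section \ref{seclog}). The proof in \cite{LX} works in the range $\epsilon<2h^\rho$, and its choice of cut-off gives $\epsilon^{1/\rho}$ in place of $\epsilon^\rho$. The factor so corrected equals $1+\rho^{-1}\log_2(2\omega(0,1)^\rho/\epsilon)$, which in that range is larger than the one in \eqref{two}.
\end{remark}

\begin{remark}\label{rembeta}
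In part 1, the condition printed in \cite{LX} is $\beta>\beta_1$, where
\[
\beta_1=\frac{p}{1-2^{-(\rho-\alpha)}}.
\]
The last inequality in Case 1 of their proof drops a factor $2^{(2p+\delta)/p}$, so that argument requires $\beta\ge2^{2+\alpha}\beta_1$. Our threshold is always smaller than $2^{2+\alpha}\beta_1$, because $\beta_1>m/(\rho-\alpha)$ and $1+\alpha\le2$. Hence part 1 contains everything that argument proves. It does fall short of the printed statement: under $\beta>\beta_1$ alone we prove \eqref{one} only with an extra factor $14$ (Proposition \ref{fourteen}), and we do not know whether this factor can be removed.
\end{remark}

Several ingredients are borrowed. The plan of treating level $m+1$ separately, by playing the two bounds in \eqref{hyp} against each other, is due to Lyons and Xu; see also \cite{RX}. Absorbing a finite supremum into the left hand side is a standard way to obtain sewing bounds of the kind in \cite{FdLP,G}, and a logarithm also appears in the sewing lemma at exponent one \cite{BZ}. Boedihardjo \cite{B} proved factorial decay for a single rough path without the neo-classical inequality, by removing points and using ``factorial controls''. The inequality \eqref{ode} below is a continuous form of the Quicksort recurrence, and we solve it in the usual way. We have not seen averaging over the cutting point used for these estimates before.

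\subsection{Structure of the paper}

Section 2 fixes the setting. The proof of Theorem \ref{main} occupies Sections 3 and 4. Section 5, which that proof does not use, justifies the two remarks above. Section 6 treats linear equations driven by uniformly close paths.

\section{Elements from rough path theory}

The tensor powers of $\RR^d$ carry norms with $\|v\otimes w\|\le\|v\|\,\|w\|$. A \emph{control} is a continuous function $\omega\ge0$ on $\{0\le s\le t\le1\}$ that vanishes on the diagonal and satisfies $\omega(s,u)+\omega(u,t)\le\omega(s,t)$ for $s\le u\le t$. A family $X_{s,t}=(1,X^1_{s,t},X^2_{s,t},\dots)$, with $X^n_{s,t}\in(\RR^d)^{\otimes n}$, is \emph{multiplicative} if each of its levels satisfies Chen's identity
\begin{equation}\label{chen}
X^n_{s,t}=X^n_{s,u}+X^n_{u,t}+\sum_{k=1}^{n-1}X^k_{s,u}\otimes X^{n-k}_{u,t},\qquad s\le u\le t.
\end{equation}
A \emph{$p$-rough path} controlled by $\omega$ is a multiplicative family with $m$ levels such that $\|X^k_{s,t}\|\le C\omega(s,t)^{k/p}$. Its higher levels are defined by the following result.

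\begin{thm}[{\cite[Theorem 2.2.1]{L}}]\label{ext}
A $p$-rough path controlled by $\omega$ has a unique multiplicative extension to all levels such that $\|X^k_{s,t}\|\le C_k\,\omega(s,t)^{k/p}$ for some finite constants $C_k$.
\end{thm}

We use only the finiteness of the $C_k$. Their factorial decay is proved again in Lemma \ref{step}.

\section{Some preliminary lemmas}

Assume \eqref{hyp}. From now on $h$ is a positive variable, and
\[
S_k(h)=\sup_{\omega(s,t)\le h}\max\big(\|X^k_{s,t}\|,\|Y^k_{s,t}\|\big),\qquad
D_k(h)=\sup_{\omega(s,t)\le h}\|X^k_{s,t}-Y^k_{s,t}\|.
\]
These functions are nondecreasing, and they are $O(h^{k/p})$ by Theorem \ref{ext}. For $k\le m$, the hypothesis gives $S_k(h)\le P_k(h)$ and $D_k(h)\le\epsilon h^{-\alpha}P_k(h)$.

Throughout, $0<x<1$ and $y=1-x$. Put
\[
B_n(x)=\sum_{k=1}^{n-1}\frac{(n/p)!}{(k/p)!\,((n-k)/p)!}\,x^{k/p}y^{(n-k)/p}.
\]
The definition of $P_k$ and Euler's integral $\int_0^1x^ay^b\,dx=a!\,b!/(a+b+1)!$ give
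\begin{equation}\label{euler}
\sum_{k=1}^{n-1}P_k(xh)P_{n-k}(yh)=\frac{B_n(x)}{\beta}P_n(h),\qquad
\int_0^1B_n(x)\,dx=\frac{n-1}{1+n/p}.
\end{equation}

\begin{lem}\label{cut}
Suppose that $S_k\le P_k$ for all $k<n$. Then
\begin{align}
S_n(h)&\le S_n(xh)+S_n(yh)+\beta^{-1}B_n(x)P_n(h),\label{cutS}\\
D_n(h)&\le D_n(xh)+D_n(yh)+2\beta^{-1}B_n(x)P_n(h).\label{cutD}
\end{align}
If also $D_k(h)\le\eta h^{-r}P_k(h)$ for all $k<n$ and $h\le H$, then for $h\le H$,
\begin{equation}\label{cutR}
D_n(h)\le D_n(xh)+D_n(yh)+\eta\beta^{-1}(x^{-r}+y^{-r})B_n(x)\,h^{-r}P_n(h).
\end{equation}
\end{lem}

\begin{proof}
Let $\omega(s,t)\le h$. By continuity there is $u\in[s,t]$ with $\omega(s,u)=x\,\omega(s,t)\le xh$. By superadditivity, $\omega(u,t)\le yh$. Now \eqref{chen} and \eqref{euler}, applied to $X$ and to $Y$, give \eqref{cutS} and \eqref{cutD}. For \eqref{cutR}, write the difference of the $k$-th cross terms as
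\[
(X^k_{s,u}-Y^k_{s,u})\otimes X^{n-k}_{u,t}+Y^k_{s,u}\otimes(X^{n-k}_{u,t}-Y^{n-k}_{u,t}).
\]
Its norm is at most $\eta h^{-r}(x^{-r}+y^{-r})P_k(xh)P_{n-k}(yh)$, and we sum over $k$.
\end{proof}

The next lemma passes from one level to the next when the exponent of the control exceeds one. For $r\ge0$ and $n/p-r>1$, set
\[
c_n(r)=\frac{2^{1+r}(1+r)}{\beta}\cdot\frac{n-1}{n/p-r-1}.
\]
This is nonincreasing in $n$, because $p(1+r)\ge1$.

\begin{lem}\label{step}
Let $\beta\ge m/\rho$. Then $S_n\le P_n$ for all $n$. Moreover, let $r\ge0$ and $n/p-r>1$, and suppose that $D_k(h)\le\eta h^{-r}P_k(h)$ for all $k<n$ and $h\le H$. Then
\[
D_n(h)\le c_n(r)\,\eta\,h^{-r}P_n(h)\qquad\text{for }h\le H.
\]
\end{lem}

\begin{proof}
Let $n>m$ and assume inductively that $S_k\le P_k$ for $k<n$. The number $M=\sup_hS_n(h)/P_n(h)$ is finite. Dividing \eqref{cutS} by $P_n(h)$ and taking the supremum gives
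\[
M\,(1-x^{n/p}-y^{n/p})\le\beta^{-1}B_n(x).
\]
Integrating over $x$ and using \eqref{euler}, we get $M\le\dfrac{n-1}{\beta(n/p-1)}\le\dfrac{m}{\beta\rho}\le1$.

For the second claim let $\tau=n/p-r$, and now let $M=\sup_{h\le H}D_n(h)/(h^{-r}P_n(h))$, which is also finite. In the same way, \eqref{cutR} gives
\begin{equation}\label{absorb}
M\,(1-x^\tau-y^\tau)\,\min(x,y)^r\le2\eta\beta^{-1}B_n(x).
\end{equation}
The functions $1-x^\tau-y^\tau$ and $\min(x,y)^r$ are symmetric about $\frac12$ and nondecreasing on $(0,\frac12]$. By Chebyshev's integral inequality, the integral of their product is at least the product of their integrals. Hence
\[
M\cdot\frac{\tau-1}{\tau+1}\cdot\frac{2^{-r}}{1+r}\le\frac{2\eta}{\beta}\cdot\frac{n-1}{1+n/p}.
\]
Since $\tau+1\le1+n/p$, we obtain $M\le c_n(r)\eta$.
\end{proof}

When $\alpha\ge\rho$, Lemma \ref{step} with $r=\alpha$ does not apply at level $m+1$. There we average before taking any supremum.

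\begin{lem}\label{first}
Let $\phi(z)=\min(z^\rho,\,2\epsilon z^{\rho-\alpha})$. Then
\[
D_{m+1}(h)\le\frac m\beta\Big(\phi(h)+2\int_0^h\phi(z)\,\frac{dz}z\Big)\,h^{-\rho}P_{m+1}(h).
\]
\end{lem}

\begin{proof}
Let $n=m+1$. By \eqref{euler}, $2\int_0^1B_n\,dx\le m$. We also have
\[
\int_0^1y^{-\alpha}B_n\,dx=\int_0^1x^{-\alpha}B_n\,dx\le m.
\]
Indeed, with $a=k/p\in[\alpha,1]$ and $b=(n-k)/p$, the $k$-th term contributes at most
\[
\frac{(a+b)!}{a!\,b!}\int_0^1y^b\,dx=\frac{(a+b)!}{a!\,(1+b)!}\le1,
\]
because $a\mapsto(a+b)!/a!$ is nondecreasing by the log-convexity of $\Gamma$.

Put $I(h)=\int_0^hD_n(z)\,dz$ and $K=mP_n(1)/\beta$. Integrate over $x$ both \eqref{cutD} and \eqref{cutR}, the latter with $\eta=\epsilon$ and $r=\alpha$. Since $P_n(h)=P_n(1)h^{1+\rho}$, the better of the two results is
\begin{equation}\label{ode}
D_n(h)\le\frac2h\,I(h)+Kh\,\phi(h).
\end{equation}
The function $I$ is locally Lipschitz, and \eqref{ode} says that $(I(h)/h^2)'\le K\phi(h)/h$ almost everywhere. Also $I(h)/h^2=O(h^\rho)$ tends to $0$ with $h$. Therefore $I(h)\le Kh^2\int_0^h\phi(z)\,dz/z$. Substituting this into \eqref{ode} proves the lemma.
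\end{proof}

\section{Proof of Theorem \ref{main}}

\noindent\textbf{Case 1.} $\alpha<\rho$.

\medskip
The condition on $\beta$ says that $c_{m+1}(\alpha)\le1$, and it implies $\beta\ge m/\rho$. So $c_n(\alpha)\le1$ for all $n>m$, and \eqref{one} follows by induction from Lemma \ref{step} with $r=\alpha$ and $\eta=\epsilon$.

\medskip
In the other two cases, we use Lemma \ref{first} at level $m+1$ and Lemma \ref{step} with $r=\rho$ above it. Since $\rho\le1$,
\begin{equation}\label{cn}
c_n(\rho)\le c_{m+2}(\rho)\le2^{2+\rho}p(m+1)/\beta\qquad\text{for }n\ge m+2.
\end{equation}
To read the conditions on $\beta$, note that $2^z\le1+z$ on $[0,1]$. Consequently
\begin{equation}\label{elem}
\frac1{1-2^{-z}}\ge1+\frac1z\ge m+1\qquad\text{for }0<z\le1/p.
\end{equation}
We bound $\phi(z)$ by $z^\rho$ for $z\le\epsilon^{1/\alpha}$, and by $2\epsilon z^{\rho-\alpha}$ for larger $z$. In particular, $\phi\le2\epsilon^{\rho/\alpha}$.

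\bigskip
\noindent\textbf{Case 2.} $\alpha=\rho$.

\medskip
By \eqref{cn} and \eqref{elem}, the condition on $\beta$ gives $\beta>4m/\rho$ and $c_n(\rho)<1$ for $n\ge m+2$. Fix $H>0$ and let $\eta=\epsilon(1+\ln^+(H^\rho/\epsilon))$. For $h\le H$,
\[
\phi(h)+2\int_0^h\phi(z)\,\frac{dz}z\le2\epsilon+\frac{2\epsilon}\rho+\frac{4\epsilon}\rho\ln^+\frac{H^\rho}\epsilon\le\frac{4\eta}\rho.
\]
So Lemma \ref{first} gives $D_{m+1}(h)<\eta h^{-\rho}P_{m+1}(h)$. For $k\le m$ we have $D_k(h)\le\eta h^{-\rho}P_k(h)$, as $\epsilon\le\eta$. By induction, Lemma \ref{step} gives $D_k(h)<\eta h^{-\rho}P_k(h)$ for all $k>m$ and $h\le H$. Taking $H=h=\omega(s,t)$ proves \eqref{two}.

\bigskip
\noindent\textbf{Case 3.} $\alpha>\rho$.

\medskip
By \eqref{cn} and \eqref{elem}, the condition on $\beta$ gives
\[
\beta>2m\Big(1+\frac1\rho+\frac2{\alpha-\rho}\Big),\qquad c_n(\rho)<\frac12\quad\text{for }n\ge m+2.
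\]
This time the integral converges at infinity:
\[
\phi(h)+2\int_0^\infty\phi(z)\,\frac{dz}z\le2\epsilon^{\rho/\alpha}\Big(1+\frac1\rho+\frac2{\alpha-\rho}\Big).
\]
So Lemma \ref{first} proves \eqref{three} for $k=m+1$. For $k\le m$,
\[
D_k(h)\le\min(2,\epsilon h^{-\alpha})P_k(h)\le2(\epsilon h^{-\alpha})^{\rho/\alpha}P_k(h)=2\epsilon^{\rho/\alpha}h^{-\rho}P_k(h).
\]
Since $c_n(\rho)<\frac12$, induction with Lemma \ref{step} and $\eta=2\epsilon^{\rho/\alpha}$ proves \eqref{three} for all $k\ge m+2$. \qed

\section{The printed constants}

\subsection{The logarithmic factor}\label{seclog}

The printed factor in Remark \ref{remlog} is negative for small $\omega(0,1)$, so the printed inequality can fail even when $X=Y$. The following example shows that it also fails with $\omega(0,1)=1$, because of the exponent of $\epsilon$.

Take $\frac32\le p<2$, $\delta=2-p$, $\omega(s,t)=t-s$ and Euclidean norms. Then $m=1$ and $\alpha=\rho=2/p-1$. For $N\ge1$, let $\epsilon=2^{-N\rho}$ and
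\[
f(t)=\sum_{j=1}^N2^{-j/p}\cos(2^{j+1}\pi t),\qquad
g(t)=\sum_{j=1}^N2^{-j(1-1/p)}\sin(2^{j+1}\pi t).
\]
Splitting the sum at $2^jh=1$ shows that $\sum_{j\ge1}2^{-j\kappa}\min(2,2^{j+1}\pi h)\le Ch^\kappa$ for $\kappa\in[\frac13,\frac23]$, with an absolute constant $C$. The $j$-th coefficient of $\epsilon g$ is at most $2^{-j/p}$. Hence $f$ and $\epsilon g$ are $\frac1p$-H\"older, and $g$ is $(1-\frac1p)$-H\"older, all with constant $C$.

Let $c=1/(2C\beta)$, and let $X$ and $Y$ be the signatures of the smooth paths $c(f,0)$ and $c(f,\epsilon g)$. Since $(1/p)!\le1$, they satisfy \eqref{hyp}, with strict inequality for the difference. By orthogonality,
\[
\|X^2_{0,1}-Y^2_{0,1}\|\ge c^2\epsilon\int_0^1f\,dg=\pi c^2\epsilon N.
\]
The printed bound for this quantity is at most $\epsilon(1+\rho^{-1}+N\rho^2)/\beta$. Letting $N\to\infty$, it would force $\beta\rho^2\ge\pi/(4C^2)$. But the threshold in part 2 is $O(1/\rho)$, so this is violated by an admissible $\beta$ when $p$ is close to $2$. The example also shows that the order $\epsilon\ln(1/\epsilon)$ in \eqref{two} is optimal for $\frac32\le p<2$.

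\subsection{The threshold in the first case}

Only in this subsection do we use the neo-classical inequality \cite[Theorem 1.2]{HH}, in the form $B_n(x)\le p$ for all $n$ and $x$.

\begin{prop}\label{fourteen}
Assume \eqref{hyp} with $\alpha<\rho$. If $\beta\ge\beta_1$, then \eqref{one} holds for all $k$ with $14\epsilon$ in place of $\epsilon$. If $\beta\ge2^{1+\alpha}\beta_1$, then it holds as it stands.
\end{prop}

\begin{proof}
We have $\beta_1\ge m/\rho$. Let $q=2^{-(\rho-\alpha)}$ and $z=2^{-1/p}$, so that $\frac12\le z\le q<1$. Put $r=\alpha$ and $x=\frac12$ in \eqref{absorb}. This shows that, at level $n=m+1+j$, Lemma \ref{step} holds with $c_n(\alpha)$ replaced by
\[
c'_j=\frac{\beta_1}{\beta}\cdot\frac{2^{1+\alpha}(1-q)}{1-qz^j}\le\frac{2^{1+\alpha}\beta_1}{\beta}.
\]
The second claim follows by induction. If $\beta\ge\beta_1$, then $c'_0\le4$. For $j\ge1$, the bounds $2^\alpha\le q/z$ and $q(1-q)\le z(1-z)$ give
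\[
c'_j\le\frac{2(1-z)}{1-z^j}=\frac2{1+z+\dots+z^{j-1}}\le\frac1{1-2^{-j}}.
\]
The total loss in the induction is therefore at most $4\prod_{j\ge1}(1-2^{-j})^{-1}<14$.
\end{proof}

\section{An application}

We finish with the linear equations considered in \cite{LX}. Let $\gamma,\tilde\gamma:[0,1]\to\RR^d$ be continuous paths whose lengths add up to $L<\infty$, and suppose that $\sup_t|\gamma_t-\tilde\gamma_t|\le\kappa$. Their signatures satisfy \eqref{hyp} with $p=\delta=1$, $\beta=17$ and $\epsilon=34\kappa$, if $\omega(s,t)$ is $17$ times the sum of the two lengths over $[s,t]$. The threshold in part 2 is $16$ here. So, in the projective tensor norms,
\[
\|X^k_{0,t}-Y^k_{0,t}\|\le2\kappa\Big(1+\ln^+\frac L{2\kappa}\Big)\frac{(17L)^{k-1}}{k!},\qquad k\ge1.
\]
Let $A$ be a linear map from $\RR^d$ to matrices, and let $v$ and $\tilde v$ solve $dv=A(d\gamma)v$ and $d\tilde v=A(d\tilde\gamma)\tilde v$ from the same point $v_0$. The $k$-th terms of their Picard series differ by at most $|v_0|\,\|A\|^k\|X^k_{0,t}-Y^k_{0,t}\|$. Summing over $k$ gives
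\[
\sup_t|v_t-\tilde v_t|\le2\kappa\Big(1+\ln^+\frac L{2\kappa}\Big)\,|v_0|\,\|A\|\,e^{17\|A\|L}.
\]

\end{document}
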